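\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\ca}{$C^*$-algebra}
\newcommand{\Cr}{C^*_{\mathrm{red}}}
\newcommand{\tensProj}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ind}{Ind}

\numberwithin{equation}{section}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}

\theoremstyle{definition}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{pgr}[lma]{Paragraph}

\title[Permanence of the ideal separation property]{A short proof of permanence of the ideal separation property for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22D15, 43A20; Secondary 22D25, 46L06.}

\begin{document}

\begin{abstract}
A locally compact group has the ideal separation property if each closed ideal of its reduced \ca{} is determined by the integrable functions in it.
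Austad and Thiel described how this property, and the weaker ideal intersection property, behave under quotients, exhaustion by subgroups, inverse limits and Cartesian products.
We give a short proof of their theorem.
For products, it uses excision of pure states and Parseval's identity in place of the ideal theory of tensor products.
\end{abstract}

\maketitle

\section{Introduction}

A locally compact group $G$ has the \emph{ideal separation property} (ISP) if the map $I \mapsto I \cap L^1(G)$ is injective on the closed ideals of $\Cr(G)$.
It has the \emph{ideal intersection property} (IIP) if this map sends non-zero ideals to non-zero ideals.
For amenable groups these are the classical notions of $*$-regularity \cite{BLSV78} and $C^*$-uniqueness \cite{Boi84}.
In that setting, quotients and limits were studied by Boidol \cite{Boi82a,Boi82b,Boi84} and by Leung and Ng \cite{LN04}, and products by Hauenschild, Kaniuth and Voigt \cite{HKV90}.

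Austad and Thiel \cite{AT25} extended these results beyond the amenable case.
An additional condition then appears for products.
A pair of \ca{s} $(A,B)$ has \emph{Tomiyama's property~(F)} \cite{Tom67} if, given two distinct closed ideals of the minimal tensor product $A \otimes B$, there are pure states $\varphi$ of $A$ and $\psi$ of $B$ such that $\varphi \otimes \psi$ vanishes on exactly one of them.
The purpose of this note is to give a simpler proof of the main theorem of \cite{AT25}.

\begin{thmIntro}[Austad--Thiel]
\label{thm:Main}
For locally compact groups $G$ and $H$, we have:
\begin{enumerate}
\item
Let $N \subseteq G$ be a closed, normal subgroup.
The ISP passes from $G$ to $G/N$ if $N$ is amenable, and the IIP does so if $N$ is compact;
see Proposition~\ref{prp:Quotient}.
\item
The ISP (the IIP) holds for $G$ as soon as each open, relatively compact subset lies in some closed subgroup for which it holds;
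see Theorem~\ref{thm:Subgroups}.
\item
Suppose that $G = \varprojlim_i G_i$, where each $G \to G_i$ is a quotient map with compact kernel.
The ISP (the IIP) holds for $G$ exactly when it holds for all~$G_i$;
see Theorem~\ref{thm:InvLim}.
\item
The IIP holds for $G \times H$ exactly when it holds for both factors.
The ISP holds for $G \times H$ exactly when it holds for both factors and $(\Cr(G),\Cr(H))$ has property~(F);
see Theorem~\ref{thm:Product}.
\end{enumerate}
\end{thmIntro}

Most of the difficulty lies in~(4).
Its proof in \cite{AT25} goes through the closed, prime ideals of tensor products.
It relies on Haagerup's theorem that the projective tensor product $A \tensProj B$ embeds into $A \otimes B$ \cite{Haa85}, on exactness of the projective tensor product, on the Blanchard--Kirchberg characterizations of property~(F) \cite{BK04} (see also Lazar \cite{Laz10}), and on Wassermann's work on the slice map problem \cite{Was76}.

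We use none of these results.
Working directly with the definition of property~(F), we prove two facts about a closed ideal $I \subseteq A \otimes B$ and states $\varphi \otimes \psi$ with $\varphi$ and $\psi$ pure.
First, such a state vanishes on $I$ once it vanishes on the product ideals inside $I$ (Lemma~\ref{lma:Excision}).
Second, an absolutely convergent sum of elementary tensors that lies outside $I$ is separated from $I$ by such a state (Lemma~\ref{lma:Parseval}).
Every function in $L^1(G \times H)$ is a sum of this kind, and~(4) follows in a few lines.

Statements~(2) and~(3) have separate proofs in \cite{AT25}, the first by norm estimates for representations and the second by an analysis of the kernels of the quotient maps.
Here both are instances of one observation about sub-\ca{s} with dense union (Lemma~\ref{lma:Union}).
For~(1) we follow essentially the original argument.

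The two lemmas on tensor products also answer the question left open in \cite[Remark~4.6]{AT25}.
For an individual closed ideal of $A \otimes B$, it makes no difference whether one asks that it be generated by product ideals, by its intersection with the algebraic tensor product, or by its intersection with $A \tensProj B$;
see Corollary~\ref{cor:SingleIdeal}.

\medskip

Section~\ref{sec:First} contains two remarks on dense subalgebras.
Quotients and limits of groups are treated in Section~\ref{sec:Limits}, and products in Section~\ref{sec:Products}.
The only outside results needed are textbook facts, which we state where they are used.
Numbered references to \cite{AT25} are to the arXiv version.

\section{Definitions and basic observations}
\label{sec:First}

In this section we restate the ISP as a density condition, and we show that both properties can be checked on sub-\ca{s} with dense union.
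Throughout, `ideal' means two-sided ideal.

\begin{dfn}
A dense subalgebra $A$ of a \ca{} $B$ has the \emph{ISP} if $I \mapsto I \cap A$ is injective on the closed ideals of $B$.
It has the \emph{IIP} if $I \cap A \neq \{0\}$ for all closed ideals $I \neq \{0\}$.
\end{dfn}

The first lemma is well known; compare \cite[Proposition~2.6]{AT25}.

\begin{lma}
\label{lma:Dense}
A dense subalgebra $A \subseteq B$ has the ISP if and only if $I \cap A$ is dense in $I$ for every closed ideal $I \subseteq B$.
\end{lma}
\begin{proof}
Since $A$ is dense, $\overline{I \cap A}$ is a closed ideal of $B$.
It has the same intersection with $A$ as $I$, so the ISP forces it to equal $I$.
The converse is clear.
\end{proof}

Next, we adapt the usual argument for ideals in inductive limits.
The family need not be directed.

\begin{lma}
\label{lma:Union}
Let $A \subseteq B$ be a dense subalgebra, let $(B_i)_i$ be sub-\ca{s} of $B$ with dense union, and let $A_i \subseteq A \cap B_i$ be subalgebras that are dense in $B_i$.
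If each $A_i \subseteq B_i$ has the ISP (the IIP), then so does $A \subseteq B$.
\end{lma}
\begin{proof}
Let $I \subseteq B$ be a closed ideal.
The $*$-homomorphism $B_i/(I \cap B_i) \to B/I$ is injective, hence isometric, so $\dist(b, I \cap B_i) = \dist(b,I)$ for $b \in B_i$.
Given $x \in I$ and $\varepsilon > 0$, choose $i$ and $b \in B_i$ with $\|x-b\| < \varepsilon$.
Then $\dist(x, I \cap B_i) < 2\varepsilon$.
Thus $\bigcup_i (I \cap B_i)$ is dense in $I$.

In the case of the ISP, $I \cap A_i$ is dense in $I \cap B_i$ for each $i$, so $I \cap A$ is dense in~$I$.
In the case of the IIP, if $I$ is non-zero, then so is some $I \cap B_i$, and hence so is $I \cap A_i \subseteq I \cap A$.
\end{proof}

\section{Quotients and limits of groups}
\label{sec:Limits}

In this section we prove parts~(1)--(3) of Theorem~\ref{thm:Main}.
We write $\lambda_G$ for the left regular representation, and we use it to view $L^1(G)$ as a subalgebra of $\Cr(G)$.
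We start with the standard description of quotients by compact subgroups, which is also used in \cite[Proposition~3.1]{AT25}.

\begin{pgr}
\label{pgr:Compact}
Let $N \subseteq G$ be a compact, normal subgroup.
Its normalized Haar measure $\mu_N$ is a central, self-adjoint idempotent in the measure algebra of $G$.
Give $G/N$ the image of the Haar measure of $G$.
Pulling back functions identifies the $*$-algebra $L^1(G/N)$ with the ideal $\mu_N * L^1(G)$ of $L^1(G)$, and it identifies $L^2(G/N)$ with the range of the projection $p := \lambda_G(\mu_N)$.
For $f \in L^1(G/N)$ we then have $\lambda_G(f) = \lambda_{G/N}(f) \oplus 0$.
Hence $\Cr(G/N)$ is the closure of $\mu_N * L^1(G)$ in $\Cr(G)$, which is a closed ideal.
If $f \in L^1(G)$ lies in this ideal, then $\lambda_G(f) = p\lambda_G(f) = \lambda_G(\mu_N * f)$, so $f = \mu_N * f$.
Therefore
\begin{equation}
\label{eq:Compact}
\Cr(G/N) \cap L^1(G) = L^1(G/N).
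\end{equation}
\end{pgr}

\begin{prp}
\label{prp:Quotient}
Let $N$ be a closed, normal subgroup of a locally compact group~$G$.
\begin{enumerate}
\item
For amenable $N$, the ISP passes from $G$ to $G/N$.
\item
For compact $N$, both the ISP and the IIP pass from $G$ to $G/N$.
\end{enumerate}
\end{prp}
\begin{proof}
(1)
Integration over cosets is a surjective $*$-homomorphism $L^1(G) \to L^1(G/N)$ \cite[Sections~3.4 and~3.5]{RS00}.
Since $N$ is amenable, its trivial representation $1_N$ is weakly contained in $\lambda_N$, and induction preserves weak containment \cite[Theorems~G.3.2 and~F.3.5]{BHV08}.
Thus $\lambda_{G/N} = \Ind_N^G 1_N$ is weakly contained in $\lambda_G = \Ind_N^G \lambda_N$, and the map extends to a surjective $*$-homomorphism $\pi \colon \Cr(G) \to \Cr(G/N)$.

Let $I \subseteq \Cr(G/N)$ be a closed ideal.
By Lemma~\ref{lma:Dense}, $\pi^{-1}(I) \cap L^1(G)$ is dense in $\pi^{-1}(I)$.
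Its image under $\pi$ is then dense in $I$, and it lies in $L^1(G/N)$.

(2)
By Paragraph~\ref{pgr:Compact}, a closed ideal $I$ of $\Cr(G/N)$ is also a closed ideal of $\Cr(G)$, and $I \cap L^1(G/N) = I \cap L^1(G)$ by~\eqref{eq:Compact}.
Both claims follow.
\end{proof}

The next two results are direct applications of Lemma~\ref{lma:Union}.
Their amenable versions go back to \cite{Boi82a,Boi82b,LN04}.

\begin{thm}
\label{thm:Subgroups}
Suppose that each open, relatively compact subset of a locally compact group $G$ lies in a closed subgroup with the ISP (the IIP).
Then $G$ has the ISP (the IIP).
\end{thm}
\begin{proof}
Let $H \subseteq G$ be an open subgroup.
Decomposing $L^2(G)$ along the right cosets of $H$ shows that $\lambda_G|_H$ is a multiple of $\lambda_H$.
Hence the inclusion $L^1(H) \subseteq L^1(G)$ extends to an inclusion $\Cr(H) \subseteq \Cr(G)$.

If $f \in C_c(G)$ is non-zero, then the open set $\{f \neq 0\}$ lies in a closed subgroup $H$ with the ISP (the IIP).
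Having non-empty interior, $H$ is open, and $f \in L^1(H)$.
So the algebras $\Cr(H)$ arising in this way have dense union, and Lemma~\ref{lma:Union} applies.
\end{proof}

As in \cite{AT25}, each group $G_i$ below is identified, as a topological group, with the quotient of $G$ by the kernel of the canonical surjection.

\begin{thm}
\label{thm:InvLim}
Let $G = \varprojlim_i G_i$ be locally compact, where each $G \to G_i$ is a quotient map with compact kernel $N_i$.
Then the ISP (the IIP) holds for $G$ if and only if it holds for all $G_i$.
\end{thm}
\begin{proof}
Proposition~\ref{prp:Quotient}(2) gives the forward implication.
For the converse, note that each identity neighborhood in $G$ contains some $N_i$, by the definition of the inverse limit topology.
For $f \in L^1(G)$ we have
\[
\| \mu_{N_i} * f - f \|_1 \leq \sup_{s \in N_i} \| \delta_s * f - f \|_1,
\]
which is arbitrarily small for suitable $i$ by continuity of translation.
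So the subalgebras $\Cr(G_i) \subseteq \Cr(G)$ of Paragraph~\ref{pgr:Compact} have dense union, and Lemma~\ref{lma:Union} applies.
\end{proof}

\section{Ideals in tensor products and products of groups}
\label{sec:Products}

In this section we prove the two lemmas announced in the introduction and deduce part~(4) of Theorem~\ref{thm:Main}.
Let $A$ and $B$ be \ca{s}, with algebraic tensor product $A \odot B$ and minimal tensor product $A \otimes B$.
A \emph{pure product state} is a state $\varphi \otimes \psi$ with $\varphi$ and $\psi$ pure.
A \emph{product ideal} is an ideal $J \otimes K$ with $J \subseteq A$ and $K \subseteq B$ closed ideals.
We call $x \in A \otimes B$ \emph{summable} if
\[
x = \sum_{n=1}^\infty a_n \otimes b_n
\quad\text{with}\quad
\sum_{n=1}^\infty \|a_n\| \|b_n\| < \infty.
\]

\begin{pgr}
\label{pgr:Facts}
We use three standard facts.
\begin{enumerate}
\item[(a)]
\emph{Slice maps} \cite[II.9.7.1]{Bla06}.
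For $\alpha \in A^*$ and $\beta \in B^*$, the formulas $L_\beta(a \otimes b) = \beta(b)a$ and $R_\alpha(a \otimes b) = \alpha(a)b$ define bounded linear maps on $A \otimes B$, and $\alpha \otimes \beta = \alpha \circ L_\beta = \beta \circ R_\alpha$.
The functionals $\alpha \otimes \beta$ separate the points of $A \otimes B$, as one sees from vector functionals in a faithful spatial representation.
\item[(b)]
\emph{Restrictions} \cite[Theorem~3.2.6]{BO08}.
For a non-degenerate representation $\sigma$ of $A \otimes B$, there are commuting representations $\sigma_A$ of $A$ and $\sigma_B$ of $B$ on the same Hilbert space with $\sigma(a \otimes b) = \sigma_A(a)\sigma_B(b)$.
\item[(c)]
\emph{Excision} (\cite[Proposition~2.2]{AAP86}, or \cite[Theorem~1.4.10]{BO08}).
For a pure state $\varphi$ of $A$, there is a net $(e_i)_i$ of positive contractions in $A$ with $\varphi(e_i) = 1$ and $\| e_i a e_i - \varphi(a) e_i^2 \| \to 0$ for all $a \in A$.
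\end{enumerate}
\end{pgr}

We first note that product functionals can be traded for pure product states.

\begin{lma}
\label{lma:Pure}
Let $\alpha \in A^*$ and $\beta \in B^*$ vanish on closed ideals $P \subseteq A$ and $Q \subseteq B$, respectively, and let $x \in A \otimes B$ satisfy $(\alpha \otimes \beta)(x) \neq 0$.
Then there are pure states $\varphi$ and $\psi$, vanishing on $P$ and $Q$ respectively, with $(\varphi \otimes \psi)(x) \neq 0$.
In particular, every non-zero element of $A \otimes B$ is non-zero under some pure product state.
\end{lma}
\begin{proof}
Since $\alpha(L_\beta(x)) \neq 0$, we have $L_\beta(x) \notin P$.
Pure states separate the points of $A/P$, so some pure state $\varphi$ of $A$ vanishes on $P$ but not at $L_\beta(x)$.
Then $\beta(R_\varphi(x)) \neq 0$, and in the same way some pure state $\psi$ of $B$ vanishes on $Q$ but not at $R_\varphi(x)$.
For the last claim, use~(a) and take $P$ and $Q$ to be zero.
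\end{proof}

The following lemma is a version for ideals of Kirchberg's slice lemma \cite[Lemma~2.15]{BK04}; see also \cite[Proposition~4.5]{ASS93}.
The idea of applying excision in a tensor product is taken from the proof of Takesaki's theorem in \cite[Section~3.4]{BO08}.

\begin{lma}
\label{lma:Excision}
Let $I \subseteq A \otimes B$ be a closed ideal, and let $\varphi \otimes \psi$ be a pure product state that does not vanish on $I$.
Then $I$ contains a product ideal $J \otimes K$ with $\varphi(J) \neq \{0\}$ and $\psi(K) \neq \{0\}$.
\end{lma}
\begin{proof}
Choose $x \in I$ with $(\varphi \otimes \psi)(x) = 1$.
Take nets $(e_i)_i$ and $(f_j)_j$ for $\varphi$ and $\psi$ as in~(c), and set $c_{ij} := e_i \otimes f_j$.
The linear maps
\[
y \mapsto c_{ij} y c_{ij} - (\varphi \otimes \psi)(y) c_{ij}^2
\]
have norm at most $2$ and tend to zero on elementary tensors, hence also at $x$.
Fix $e = e_i$, $f = f_j$ and $c = c_{ij}$ with $\| cxc - c^2 \| \leq \tfrac14$.
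As $cxc \in I$, the image of $c^2$ modulo $I$ has norm at most $\tfrac14$, and so $(c^2 - \tfrac14)_+ \in I$.

Set $a := (e^2 - \tfrac12)_+$ and $b := (f^2 - \tfrac12)_+$.
For $s,t \geq 0$ we have $(s-\tfrac12)_+(t-\tfrac12)_+ \leq (st-\tfrac14)_+$.
Applied in the commutative algebra $C^*(e) \otimes C^*(f)$, this gives
\[
0 \leq a \otimes b \leq (c^2 - \tfrac14)_+.
\]
Closed ideals are hereditary, so $a \otimes b \in I$.
Therefore $J \otimes K \subseteq I$, where $J$ and $K$ are the closed ideals generated by $a$ and $b$.
Finally, $\varphi(a) \geq \varphi(e^2) - \tfrac12 \geq \varphi(e)^2 - \tfrac12 = \tfrac12$, and likewise $\psi(b) \geq \tfrac12$.
\end{proof}

The next lemma is what replaces Haagerup's theorem and the analysis of prime ideals.
Restricting an irreducible representation to the two factors is a classical approach to property~(F); see \cite{Tom67,HKV90}.
The closest argument known to us is the proof of \cite[Theorem~4.3]{KR11}, which appeals to the ideal structure of the operator space projective tensor product.
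We expand along an orthonormal basis instead, a device familiar from the theory of the Haagerup tensor product.

\begin{lma}
\label{lma:Parseval}
Let $I \subseteq A \otimes B$ be a closed ideal, and let $x \notin I$ be summable.
Then some pure product state vanishes on $I$ but not at $x$.
\end{lma}
\begin{proof}
Write $x = \sum_n a_n \otimes b_n$ with $\sum_n \|a_n\|\|b_n\| < \infty$.
Choose an irreducible representation $\sigma$ of $A \otimes B$ on a Hilbert space $\mathcal{H}$ with $\sigma(I) = \{0\}$ and $\sigma(x) \neq 0$, and choose unit vectors $\xi,\eta$ with $\langle \sigma(x)\xi,\eta \rangle \neq 0$.
Let $\sigma_A$ and $\sigma_B$ be as in~(b), and let $(\zeta_k)_k$ be an orthonormal basis of $\mathcal{H}$.
Set
\[
\alpha_k(a) := \langle \sigma_A(a)\zeta_k, \eta \rangle
\quad\text{and}\quad
\beta_k(b) := \langle \sigma_B(b)\xi, \zeta_k \rangle.
\]
By Parseval's identity,
\[
\langle \sigma(x)\xi,\eta \rangle
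= \sum_n \langle \sigma_B(b_n)\xi, \sigma_A(a_n)^*\eta \rangle
= \sum_n \sum_k \alpha_k(a_n)\beta_k(b_n)
= \sum_k (\alpha_k \otimes \beta_k)(x).
\]
The sums may be interchanged because $\sum_k |\alpha_k(a_n)\beta_k(b_n)| \leq \|a_n\|\|b_n\|$ by the Cauchy--Schwarz inequality.
Hence $(\alpha_k \otimes \beta_k)(x) \neq 0$ for some $k$.
Lemma~\ref{lma:Pure} yields pure states $\varphi$ and $\psi$, vanishing on $\ker\sigma_A$ and $\ker\sigma_B$ respectively, with $(\varphi \otimes \psi)(x) \neq 0$.

Suppose that $\varphi \otimes \psi$ does not vanish on $I$, and take $J \otimes K \subseteq I$ as in Lemma~\ref{lma:Excision}.
Then $\sigma_A(J)$ and $\sigma_B(K)$ are non-zero, while $\sigma_A(J)\sigma_B(K) = \{0\}$.
The closed linear span of $\sigma_B(K)\mathcal{H}$ is non-zero and $\sigma$-invariant, so it equals $\mathcal{H}$.
But $\sigma_A(J)$ annihilates it, a contradiction.
\end{proof}

We can now treat products of groups.

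\begin{thm}
\label{thm:Product}
For locally compact groups $G$ and $H$, we have:
\begin{enumerate}
\item
The IIP holds for $G \times H$ if and only if it holds for $G$ and for $H$.
\item
The ISP holds for $G \times H$ if and only if it holds for $G$ and for $H$, and $(\Cr(G),\Cr(H))$ has property~(F).
\end{enumerate}
\end{thm}
\begin{proof}
Set $A := \Cr(G)$, $B := \Cr(H)$ and $D := L^1(G \times H)$.
Since $\lambda_{G \times H} = \lambda_G \otimes \lambda_H$, we have $\Cr(G \times H) = A \otimes B$.
Since $D = L^1(G) \tensProj L^1(H)$ \cite[Corollary~1.10.14]{Pal94}, each $x \in D$ has the form $\sum_n f_n \otimes g_n$ with $\sum_n \|f_n\|_1\|g_n\|_1 < \infty$.
Thus $x$ is summable, and $L_\beta(x) = \sum_n \beta(g_n)f_n \in L^1(G)$ for $\beta \in B^*$.
For a closed ideal $J \subseteq A$ we get
\begin{equation}
\label{eq:Slice}
L_\beta\big( (J \otimes B) \cap D \big) \subseteq J \cap L^1(G).
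\end{equation}

(1)
Assume that $G \times H$ has the IIP, and let $J \subseteq A$ be a non-zero, closed ideal.
Then $(J \otimes B) \cap D$ contains some $x \neq 0$.
By~(a), some $L_\beta(x)$ is non-zero, and it lies in $J \cap L^1(G)$ by~\eqref{eq:Slice}.
So $G$ has the IIP, and by symmetry so does $H$.

Conversely, assume that $G$ and $H$ have the IIP, and let $I \subseteq A \otimes B$ be a non-zero, closed ideal.
By Lemmas~\ref{lma:Pure} and~\ref{lma:Excision}, $I$ contains a non-zero product ideal $J \otimes K$.
Choose non-zero $f \in J \cap L^1(G)$ and $g \in K \cap L^1(H)$.
Then $0 \neq f \otimes g \in I \cap D$.

\medskip

(2)
Assume that $G \times H$ has the ISP, and let $J \subseteq A$ be a closed ideal.
By Lemma~\ref{lma:Dense}, $(J \otimes B) \cap D$ is dense in $J \otimes B$.
For any $\beta \neq 0$ we have $L_\beta(J \otimes B) = J$, so $J \cap L^1(G)$ is dense in $J$ by~\eqref{eq:Slice}.
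So $G$ has the ISP, and by symmetry so does $H$.
Now let $I$ and $I'$ be distinct closed ideals of $A \otimes B$.
By the ISP, some $x \in D$ lies in exactly one of them, say $x \in I' \setminus I$.
Lemma~\ref{lma:Parseval} gives a pure product state that vanishes on $I$ but not on $I'$.
This is property~(F).

Conversely, assume that $G$ and $H$ have the ISP and that $(A,B)$ has property~(F).
Let $I$ and $I'$ be distinct closed ideals of $A \otimes B$.
After possibly exchanging them, some pure product state $\varphi \otimes \psi$ vanishes on $I'$ but not on $I$.
Take $J \otimes K \subseteq I$ as in Lemma~\ref{lma:Excision}.
By Lemma~\ref{lma:Dense}, there are $f \in J \cap L^1(G)$ and $g \in K \cap L^1(H)$ with $\varphi(f)\psi(g) \neq 0$.
Then $f \otimes g$ lies in $I \cap D$ but not in $I'$.
\end{proof}

This completes the proof of Theorem~\ref{thm:Main}.
We close with the answer to the question in \cite[Remark~4.6]{AT25}.
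Note that the image of $A \tensProj B$ in $A \otimes B$ is precisely the set of summable elements.

\begin{cor}
\label{cor:SingleIdeal}
Let $A$ and $B$ be \ca{s}, and let $I \subseteq A \otimes B$ be a closed ideal.
Then the following three sets have the same closure:
the sum of the product ideals contained in $I$, the intersection $I \cap (A \odot B)$, and the set of summable elements of $I$.
\end{cor}
\begin{proof}
Denote the closures by $I_1$, $I_2$ and $I_3$.
Clearly $I_1 \subseteq I_2 \subseteq I_3$, and $I_1$ is a closed ideal.
Suppose that $x \in I$ is summable and $x \notin I_1$.
By Lemma~\ref{lma:Parseval}, some pure product state vanishes on $I_1$ but not at $x$.
By Lemma~\ref{lma:Excision}, this state is non-zero on some product ideal contained in $I$, and hence on $I_1$.
This contradiction shows that $I_3 \subseteq I_1$.
\end{proof}

\begin{thebibliography}{BLSV78}

\bibitem[AAP86]{AAP86}
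\textsc{C.~A. Akemann}, \textsc{J.~Anderson}, and \textsc{G.~K. Pedersen}, Excising states of \ca{s}, \emph{Canad. J. Math.} \textbf{38} (1986), 1239--1260.

\bibitem[ASS93]{ASS93}
\textsc{S.~D. Allen}, \textsc{A.~M. Sinclair}, and \textsc{R.~R. Smith}, The ideal structure of the Haagerup tensor product of \ca{s}, \emph{J. Reine Angew. Math.} \textbf{442} (1993), 111--148.

\bibitem[AT25]{AT25}
\textsc{A.~Austad} and \textsc{H.~Thiel}, The ideal separation property for reduced group \ca{s}, \emph{J. Funct. Anal.} \textbf{289} (2025), Paper No.~110904; arXiv:2408.14880.

\bibitem[BHV08]{BHV08}
\textsc{B.~Bekka}, \textsc{P.~de~la Harpe}, and \textsc{A.~Valette}, \emph{Kazhdan's property (T)}, New Mathematical Monographs \textbf{11}, Cambridge University Press, 2008.

\bibitem[Bla06]{Bla06}
\textsc{B.~Blackadar}, \emph{Operator algebras}, Encyclopaedia of Mathematical Sciences \textbf{122}, Springer, 2006.

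\bibitem[BK04]{BK04}
\textsc{E.~Blanchard} and \textsc{E.~Kirchberg}, Non-simple purely infinite \ca{s}: the Hausdorff case, \emph{J. Funct. Anal.} \textbf{207} (2004), 461--513.

\bibitem[Boi82a]{Boi82a}
\textsc{J.~Boidol}, Connected groups with polynomially induced dual, \emph{J. Reine Angew. Math.} \textbf{331} (1982), 32--46.

\bibitem[Boi82b]{Boi82b}
\textsc{J.~Boidol}, $*$-regularity of some classes of solvable groups, \emph{Math. Ann.} \textbf{261} (1982), 477--481.

\bibitem[Boi84]{Boi84}
\textsc{J.~Boidol}, Group algebras with a unique $C^*$-norm, \emph{J. Funct. Anal.} \textbf{56} (1984), 220--232.

\bibitem[BLSV78]{BLSV78}
\textsc{J.~Boidol}, \textsc{H.~Leptin}, \textsc{J.~Sch\"urman}, and \textsc{D.~Vahle}, R\"aume primitiver Ideale von Gruppenalgebren, \emph{Math. Ann.} \textbf{236} (1978), 1--13.

\bibitem[BO08]{BO08}
\textsc{N.~P. Brown} and \textsc{N.~Ozawa}, \emph{\ca{s} and finite-dimensional approximations}, Graduate Studies in Mathematics \textbf{88}, American Mathematical Society, 2008.

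\bibitem[Haa85]{Haa85}
\textsc{U.~Haagerup}, The Grothendieck inequality for bilinear forms on \ca{s}, \emph{Adv. in Math.} \textbf{56} (1985), 93--116.

\bibitem[HKV90]{HKV90}
\textsc{W.~Hauenschild}, \textsc{E.~Kaniuth}, and \textsc{A.~Voigt}, $*$-regularity and uniqueness of $C^*$-norm for tensor products of $*$-algebras, \emph{J. Funct. Anal.} \textbf{89} (1990), 137--149.

\bibitem[KR11]{KR11}
\textsc{A.~Kumar} and \textsc{V.~Rajpal}, $*$-regularity of operator space projective tensor product of \ca{s}, arXiv:1112.0444, 2011.

\bibitem[Laz10]{Laz10}
\textsc{A.~J. Lazar}, The space of ideals in the minimal tensor product of \ca{s}, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{148} (2010), 243--252.

\bibitem[LN04]{LN04}
\textsc{C.-W. Leung} and \textsc{C.-K. Ng}, Some permanence properties of $C^*$-unique groups, \emph{J. Funct. Anal.} \textbf{210} (2004), 376--390.

\bibitem[Pal94]{Pal94}
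\textsc{T.~W. Palmer}, \emph{Banach algebras and the general theory of $*$-algebras. Vol.~I}, Encyclopedia of Mathematics and its Applications \textbf{49}, Cambridge University Press, 1994.

\bibitem[RS00]{RS00}
\textsc{H.~Reiter} and \textsc{J.~D. Stegeman}, \emph{Classical harmonic analysis and locally compact groups}, second ed., Oxford University Press, 2000.

\bibitem[Tom67]{Tom67}
\textsc{J.~Tomiyama}, Applications of Fubini type theorem to the tensor products of \ca{s}, \emph{Tohoku Math. J. (2)} \textbf{19} (1967), 213--226.

\bibitem[Was76]{Was76}
\textsc{S.~Wassermann}, The slice map problem for \ca{s}, \emph{Proc. London Math. Soc. (3)} \textbf{32} (1976), 537--559.

\end{thebibliography}

\end{document}
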